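# Spin structures on X and orientations on X × S¹: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce and Upmeier identify square roots of determinant lines on moduli stacks of connections over $X$ with orientations over $X\times S^1$. We give a short proof of this theorem in full generality, with no boundary value problems and no spectral cuts. We also show that such square roots always exist, compatibly with direct sums, and are classified by quadratic forms on $K^1(X)$. In dimension six this recovers their existence result. It also shows that their claim of a *canonical* choice needs a correction, which we supply.

## 1. Statements

### Setting

Let $X$ be a closed connected $n$-manifold with a volume density, and let $F\to X$ be a Hermitian bundle with complex structure $J$. Let $D$ be a first order elliptic operator on $F$ that is self-adjoint over $\mathbb R$ and satisfies $DJ=-JD$. These are the *antilinear self-adjoint* operators of [JU]. An example is the positive Dirac operator of a spin 6-manifold.

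A Euclidean bundle $W\to X$ with metric connection gives a twisted operator $D_W$. It is complex linear from $\Gamma(W\otimes_{\mathbb R}F)$ to $\Gamma(W\otimes_{\mathbb R}\bar F)$, and we write $\lambda(W)$ for its determinant line. If $W$ has a parallel orthogonal complex structure, then $\lambda(W)$ has a standard square root $\ell(W)$, recalled in §2. A *square root* of a line bundle $K$ always means a pair $(R,\ R^{\otimes2}\cong K)$ up to isomorphism.

Now let $W$ be a Euclidean bundle with metric connection on $X\times S^1$. Write $W_\theta$ for its restriction to $X\times\{e^{i\theta}\}$, put $D_\theta=D_{W_\theta}$, and let $W^0$ be the pullback of $W_0$ to $X\times S^1$. The operator
$$\tilde D_W=J\nabla_\theta+D_\theta$$
is real, elliptic and self-adjoint. Writing $\operatorname{or}$ for the set of orientations of a real determinant line, define two $\mathbb Z_2$-torsors:
$$O(W)=\operatorname{or}(\tilde D_W)\otimes\operatorname{or}(\tilde D_{W^0}),\qquad M(W)=\{\text{square roots of the line bundle }\theta\mapsto\lambda(W_\theta)\}.$$
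Both take direct sums to tensor products. They have distinguished elements in two cases.

* If $W=W^0$, each has a *trivial element*: the square of an orientation, and the constant square root.
* If $W$ is complex, each has a *complex element*: the product of the complex orientations, and $\ell(W_\theta)$.

**Theorem A** ([JU, Theorem 5.4]). *There are isomorphisms $\gamma_W:O(W)\to M(W)$ that are invariant under isomorphisms of $W$, continuous in the connection, and compatible with direct sums. They preserve trivial elements and complex elements.*

For $W=\operatorname{Ad}Q$, the two torsors are the fibres of $\check O_Q\otimes \mathrm N_{Q,P}^*\check O_{P\times S^1}$ and $\Gamma_{Q,P}^*M_P$ in [JU]. The normalising factor in $\check O$ occurs twice and cancels.

For a Hermitian bundle $E\to X$, let $\mathcal B_E$ be the stack of unitary connections modulo gauge. A *spin structure* is a square root of $K_E=\lambda(\operatorname{Ad}E)$ over $\mathcal B_E$. Let $\mathcal S(E)$ be the set of these. The splitting
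$$\operatorname{Ad}(E\oplus E')=\operatorname{Ad}E\oplus\operatorname{Ad}E'\oplus\operatorname{Hom}(E,E')\tag{1}$$
gives, over $\mathcal B_E\times\mathcal B_{E'}$,
$$K_{E\oplus E'}\cong K_E\otimes K_{E'}\otimes L^{\otimes2},\qquad L=\ell(\operatorname{Hom}(E,E')).$$
Fixing a connection on $E'$ and tensoring with $L^{-1}$ defines a map $r_{E'}:\mathcal S(E\oplus E')\to\mathcal S(E)$. It does not depend on that connection, since the space of connections is connected. The map of [JU, Example 4.7] is $(r_{E'},r_E)$.

Fix $N$ with $2N\ge n+2$. Then $\pi_1(\mathcal B_{\mathbb C^N})=[X,\mathrm U(N)]=K^1(X)$. For loops $a,b$ in $\mathcal B_{\mathbb C^N}$, let $\omega(a,b)$ be the degree of $L$ on the torus $a\times b$. A *quadratic refinement* of a bilinear form $\omega$ is a $\mathbb Z_2$-valued function $q$ with
$$q(a+b)=q(a)+q(b)+\omega(a,b)\pmod 2.$$

As in [JU], families indexed by bundles are understood to be invariant under bundle isomorphisms.

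**Theorem B.** *The following sets are in natural bijection. Each is a nonempty torsor over $\operatorname{Hom}(K^1(X),\mathbb Z_2)$.*

* **(a)** *Spin structures on $\mathcal B_{\mathbb C^N}$.*
* **(b)** *Compatible systems: elements $\sigma_E\in\mathcal S(E)$, for all $E$, with $r_{E'}\sigma_{E\oplus E'}=\sigma_E$ and $r_E\sigma_{E\oplus E'}=\sigma_{E'}$.*
* **(c)** *Continuous sections $\Omega_V$ of $O(\operatorname{Ad}V)$ over $\mathcal B_V$, for all Hermitian bundles $V\to X\times S^1$, such that*
  * (i) *$\Omega_V$ is the trivial element at connections pulled back from $X$;*
  * (ii) *under (1), $\Omega_{V\oplus V'}$ is the product of $\Omega_V$, $\Omega_{V'}$ and the complex element.*
* **(d)** *The same as (c), for those $V$ that are trivial on $X\times\{1\}$.*
* **(e)** *Quadratic refinements of $\omega$ on $K^1(X)$.*

The equivalence of (a)–(d) is the main theorem of [JU], their Theorem 5.6. Its two addenda are immediate. Normalised orientations on $X\times S^1$ that are compatible with sums give data (c), by multiplying the orientations of $V$ and $V^0$. Data (b) pull back to $\mathrm{SU}(m)$-bundles, because $\mathfrak u(m)=\mathfrak{su}(m)\oplus\mathbb R$.

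From this, [JU, Theorem 5.12] deduces that every spin 6-manifold has a canonical compatible system. Call a choice of compatible system, one for each Riemannian metric, *natural* if it is continuous in the metric and preserved by spin diffeomorphisms.

**Theorem C.** *Let $D$ be the positive Dirac operator of a closed connected spin 6-manifold $X$.*

1. *Compatible systems exist. Every quadratic refinement $\mu$ of the intersection form on $H^3(X;\mathbb Z)$ determines one, naturally in $(X,\mu)$. It therefore determines spin structures for all $\mathrm U(m)$- and $\mathrm{SU}(m)$-bundles.*
2. *If $b_3(X)\le2$, there is a natural choice.*
3. *If $X$ is simply connected and $b_3(X)\ge4$, there is no natural choice.*

So we prove [JU, Theorem 5.12] except for its unconditional word "canonical", which part 3 refutes. Section 5 locates the error in [JU].

### Previous work and what is new

The only proof of Theorem A and of (a)–(d) that I know is the one in [JU]. It cuts $X\times S^1$ into cylinders along spectral gaps and deforms families of Bär–Ballmann boundary conditions. It then checks independence of the cuts, and rebuilds spin structures from loops by comparing concatenation with direct sum. The six-dimensional result uses in addition the orientation theorem for $G_2$-instantons [JU1]. The later bordism approach to orientations [U, JU3] also rests on boundary value problems.

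Existence of square roots, without compatibility with sums, is due to Nekrasov and Okounkov [NO, §6] for sheaves. Cao and Leung [CL] proved it for Dirac operators, extending work of Hua.

Our proof has two ideas.

* One invertible finite rank perturbation of the loop $D_\theta$ trivialises both sides of Theorem A. Completing a square reduces independence of the perturbation to a scalar ordinary differential equation.
* All the sets in Theorem B are torsors over one group. So it suffices to have one element and equivariant maps.

Theorems A and B use only elliptic theory on closed manifolds, Sard's theorem and basic topology. No result of [JU] or [JU1] is used. As far as I know, item (e) and the correction in Theorem C are also new.

Several ingredients are borrowed. The word *taming* and the adiabatic invertibility argument appear in Bunke [Bu]. The link between determinant lines and adiabatic limits goes back to Witten and to Bismut and Freed [BF]. The use of the symmetry of $L$ comes from [NO], and Step 2 of §4 condenses the stabilisation argument of [JU, §6]. Quadratic refinements on $H^3$ and $K^1$ play a similar role in Witten's work [Wi].

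## 2. Determinant lines

We use the following standard properties of $\det T=\Lambda^{\rm top}\ker T\otimes(\Lambda^{\rm top}\operatorname{coker}T)^*$; see [Q, Z].

* These lines form a line bundle over the Fredholm operators, with a canonical nonvanishing section $1_T$ over the invertible ones. Both are multiplicative in direct sums. In finite dimensions the bundle is constant, and $1_T$ is the inverse of the usual determinant.
* A complex linear $T$ has a complex orientation. It is continuous and multiplicative, and it agrees with $1_T$ when $T$ is invertible.
* For the transpose there is a continuous isomorphism $\det T\cong\det T^t$ taking $1_T$ to $1_{T^t}$.

Every operator that we orient has index zero, so reordering summands produces no signs. Square roots are unaffected by tensoring with a constant line, or by rescaling an isomorphism by a constant or a positive function. We ignore such factors.

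Hermitian products are antilinear in the first variable. An antilinear, real self-adjoint operator $B$ is determined by the complex symmetric bilinear form $\beta(u,v)=\langle Bu,v\rangle$. We write $\beta(u)=\beta(u,u)$.

Suppose $W$ has a parallel orthogonal complex structure $I$. The sections of $W\otimes F$ split as $H^+\oplus H^-$, where $I=\pm J$ on $H^\pm$. An operator $B$ as above that commutes with $I$ exchanges the two summands. Its components $B^\pm:H^\pm\to\overline{H^\mp}$ are transposes of each other. For the elliptic operators below, whose determinants do not depend on the Sobolev completion, this gives
$$\det B\cong(\det B^+)^{\otimes2},\qquad 1_B=(1_{B^+})^{\otimes2}\ \text{ if $B$ is invertible}.\tag{2}$$
We put $\ell(W)=\det D_W^+$. This is the square root of [JU, §4.5]. It is multiplicative in $W$, and transposition identifies $\ell(W)$ and $\ell(\bar W)$ as square roots of $\lambda(W)$.

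In particular, over $\mathcal B_E\times\mathcal B_E$ we have
$$L(x,y)\cong L(y,x),\qquad L(x,x)=K_E(x).\tag{3}$$
The second identity holds because $\operatorname{Ad}E\otimes\mathbb C=\operatorname{End}E$.

## 3. Proof of Theorem A

### Tamings

Let $H_\theta=L^2(W_\theta\otimes F)$. We allow ourselves to add a constant summand $\mathbb C^k$, extending $D_\theta$ by zero and $\nabla_\theta$ by $\partial_\theta$. A *smooth section* of $H\oplus\mathbb C^k$ is a smooth section of $W\otimes F$ on $X\times S^1$ together with a smooth map $S^1\to\mathbb C^k$.

A *perturbation* is a family of operators
$$A_\theta u=\sum_{j=1}^r\langle u,e_j(\theta)\rangle\, e_j(\theta),$$
where the $e_j$ are smooth sections. Its quadratic form is $\sum_j\langle e_j,u\rangle^2$. By polarisation, every homogeneous quadratic expression in functionals $\langle e,\cdot\rangle$, with coefficients smooth in $\theta$, arises in this way.

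A *taming* of $W$ is a family $B=D+A$ on $H\oplus\mathbb C^k$, for some $k$, such that every $B_\theta$ is injective. Equivalently, every form $\beta_\theta$ is nondegenerate. Each $B_\theta$ has index zero, so it is then invertible from $L^2_1$ to $L^2$.

**Lemma 1.** *Tamings exist.*

*Proof.* By compactness of $S^1$, there are smooth sections $e_1,\dots,e_r$ such that $l(u)=(\langle e_j,u\rangle)_j$ is injective on every $\ker D_\theta$. Let $\mathrm{Sym}$ be the space of complex symmetric $r\times r$ matrices. For $c\in\mathrm{Sym}$, let $A^c$ be the perturbation with form $l(u)^tc\,l(v)$. Consider
$$Z=\{(c,\theta,u): u\ne0,\ (D_\theta+A^c_\theta)u=0\}.$$
On $Z$ we have $l(u)\neq0$, since otherwise $D_\theta u=0$ as well.

The defining equation is transverse. Indeed, suppose $v\ne0$ is orthogonal to the image of its linearisation at $(c,\theta,u)$. Varying $u$ shows that $(c,\theta,v)\in Z$. Varying $c$ shows that $l(u)^tc'\,l(v)=0$ for all $c'\in\mathrm{Sym}$. This is impossible, since $l(u)$ and $l(v)$ are nonzero.

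So $Z$ is a manifold of dimension $\dim_{\mathbb R}\mathrm{Sym}+1$. The projection $Z\to\mathrm{Sym}$ is constant on the two-dimensional orbits $\mathbb C^*u$, so all its points are critical. By Sard's theorem it misses some $c$, and then $D+A^c$ is a taming. ∎

**Lemma 2.** *If $B$ is a taming, then $T=\varepsilon J\nabla_\theta+B$ is invertible over $X\times S^1$ for all small $\varepsilon>0$.*

*Proof.* The perturbation $A$ is bounded on $L^2$, hence compact from $L^2_1$ to $L^2$. So $T$ is Fredholm of index zero. Since $BJ=-JB$,
$$T^2=-\varepsilon^2\nabla_\theta^2+B^2+\varepsilon J[\nabla_\theta,B].$$
The symbol of $D_\theta$ is parallel in $\theta$, so $[\nabla_\theta,B]$ is bounded on $L^2$, say by $C$. By compactness of $S^1$, we have $\|Bu\|\ge\delta\|u\|$ for some $\delta>0$. Hence
$$\|Tu\|^2\ge(\delta^2-\varepsilon C)\|u\|^2$$
for smooth $u$, and by density for all $u\in L^2_1$. ∎

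The constants $\delta$ and $C$ are locally uniform in the taming and the connection.

A taming $B=D+A$ now determines an element of each torsor.

* **The element $m(B)\in M(W)$.** The line bundle $\det(D_\theta+tA_\theta)$ on $S^1\times[0,1]$ is trivialised at $t=1$ by $1_{B_\theta}$. Transport the trivial square root to $t=0$.
* **The element $o(B)\in O(W)$.** Transport the orientation $1_T$ along the straight line of Fredholm operators from $T$ to $\tilde D_W\oplus J\partial_\theta$. Do the same for the constant taming $B_0$ of $W^0$, and multiply the results. The orientation torsor of $J\partial_\theta$ on $\mathbb C^k$ occurs twice and cancels.

Both elements are constant along smooth paths of tamings, and both are multiplicative in direct sums.

### Independence of the taming

A taming of $W=0$ is a loop $S$ of nondegenerate quadratic forms on $\mathbb C^k$. In this case $O(0)=M(0)=\{\pm1\}$.

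**Lemma 3.** *For such a loop, $o(S)=m(S)$.*

*Proof.* The space of nondegenerate forms is $\mathrm{GL}_k(\mathbb C)/\mathrm O_k(\mathbb C)\simeq \mathrm U(k)/\mathrm O(k)$. It is connected, and the determinant of the form identifies its fundamental group with $\mathbb Z$ [Ar]. So $S$ is homotopic to a diagonal loop. By multiplicativity we may assume that $k=1$ and $Su=e^{ip\theta}\bar u$ with $p\in\mathbb Z$. Then $m(S)=(-1)^p$.

To compute $o(S)$, deform $\partial_\theta$ linearly to $\nabla=\partial_\theta-ip/2$. During this deformation the unperturbed operator stays complex linear, and the perturbed one stays invertible by the estimate in Lemma 2. So we may compare $1_T$ with the complex orientation along the path
$$T_s=\varepsilon J\nabla+sS,\qquad 0\le s\le1.$$
Now $\nabla$ commutes with $S$, so $T_s^2=-\varepsilon^2\nabla^2+s^2$. Thus $T_s$ preserves $\ker\nabla$ and is invertible on its orthogonal complement for all $s$.

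If $p$ is odd, then $\ker\nabla=0$. If $p$ is even, then $\ker\nabla=\mathbb Ce^{ip\theta/2}$, and $S$ acts on this plane as a reflection. Hence $1_T$ transports to $-(-1)^p$ times the complex orientation. The constant loop $S_0$ is the case $p=0$. Multiplying the two results gives $o(S)=(-1)^p$. ∎

**Lemma 4.** *The element $o(B)\otimes m(B)\in O(W)\otimes M(W)$ does not depend on the taming $B$.*

*Proof.* By Lemma 3, this element is unchanged when we add to $B$ a taming of the zero bundle. So we may assume that two given tamings $B,B'$ act on the same space. Their forms then satisfy
$$\beta'(u)=\beta(u)+\sum_{j=1}^r l_j(u)^2,\qquad l_j=\langle e_j,\cdot\rangle .$$
The sections $f_j=B^{-1}e_j$ are smooth by elliptic regularity, and $l_j(u)=\beta(f_j,u)$. For $z\in\mathbb C^r$ put $fz=\sum z_jf_j$ and $S(z)=-\beta(fz)-\sum z_j^2$. Completing the square in two ways gives
$$\beta'(u)-\sum_j\bigl(z_j-l_j(u)\bigr)^2=\beta(u)+2\sum_j z_jl_j(u)-\sum_j z_j^2=\beta(u+fz)+S(z).$$
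The left side is nondegenerate, so $S$ is too.

For $t\in[0,1]$, replace $l_j$ by $tl_j$ on the left and $f$ by $tf$ on the right. These are invertible changes of variables, and they change the forms only by perturbations. We obtain a path of tamings from $\beta'\oplus(-\sum z_j^2)$ to $\beta\oplus S$. The second summands are tamings of the zero bundle, which proves the claim. ∎

### Conclusion

Define $\gamma_W$ by $\gamma_W(o(B))=m(B)$. By Lemmas 1 and 4 it is well defined and invariant under isomorphisms. It is continuous, because $D+A$ remains a taming for nearby connections. It respects direct sums, because $o$ and $m$ do. If $W=W^0$, take a constant taming; then $o(B)$ and $m(B)$ are the trivial elements.

Finally, let $W$ have a complex structure $I$. We construct a taming that commutes with $I$. By compactness, there are smooth sections $e_1,\dots,e_k$ of $H^-$ such that the antilinear map
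$$H^+_\theta\oplus\mathbb C^k\to H^-_\theta,\qquad x=(u,z)\mapsto D_\theta u+\sum\bar z_je_j$$
is onto for every $\theta$. Its kernels form a complex vector bundle over $S^1$, which has a smooth frame $f_1,\dots,f_{k'}$. Adding the components $\langle x,f_i\rangle$ gives an antilinear isomorphism
$$B^+:H^+\oplus\mathbb C^k\to H^-\oplus\mathbb C^{k'}.$$
Let $B$ be the sum of $B^+$ and its real adjoint. This is a taming. It commutes with $I$ if we set $I=J$ on $\mathbb C^k$ and $I=-J$ on $\mathbb C^{k'}$.

The paths that define $o(B)$ are $I$-linear, so $o(B)$ is the complex element. Applying (2) to $D_\theta+tA_\theta$ shows that $m(B)$ is the complex element too. This proves Theorem A. ∎

Properties (i) and (ii) of [JU, Theorem 5.4] follow, the latter by (1). That theorem also allows noncompact groups, for which the connection on $\operatorname{Ad}Q$ need not be metric. In that case choose a metric, and transport both torsors along the straight line to the metric part of the connection. Metrics form a convex set, so the resulting $\gamma$ does not depend on the choice.

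## 4. Proof of Theorem B

Write $K^\times$ for the complement of the zero section in a line bundle $K$. A square root of $K$ is the same as a double cover of $K^\times$ that is nontrivial on the fibres. Over a connected base $Y$, it is therefore a homomorphism $\chi:\pi_1(K^\times)\to\mathbb Z_2$ that is nonzero on the fibre loop $\zeta$. If square roots exist, they form a torsor over $\operatorname{Hom}(\pi_1Y,\mathbb Z_2)$.

This applies to the stack $\mathcal B_E$. Equivariant double covers are double covers of the Borel construction, so we may replace $\mathcal B_E$ by that space. Its fundamental group is $\pi_0\operatorname{Aut}(E)$.

### Step 1: (a) ↔ (e), and both are nonempty

Let $Y=\mathcal B_{\mathbb C^N}$, based at the trivial connection $*$. The form $\omega(a,b)=\langle c_1(L),a\times b\rangle$ is bilinear. It is skew by (3), since exchanging the factors reverses the orientation of a torus. Being integer valued, it is alternating. So it has a quadratic refinement, for example $\sum_{i<j}\omega_{ij}x_ix_j$ in a basis of $K^1(X)\otimes\mathbb Z_2$.

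The line bundle
$$L'(x,y)=L(x,y)\otimes L(x,*)^{-1}\otimes L(*,y)^{-1}\otimes L(*,*)$$
is canonically trivial on $Y\vee Y$, and it has degree $\omega(a,b)$ on $a\times b$. Let $K'(x)=L'(x,x)$. By (3), $K_{\mathbb C^N}\cong K'\otimes L(\cdot,*)^{\otimes2}$. So spin structures correspond to square roots of $K'$.

The diagonal $S^2\to S^2\wedge S^2$ is null-homotopic, so $K'$ is trivial on every 2-sphere. We therefore have a central extension
$$0\to\mathbb Z\zeta\to\pi_1(K'^\times)\to\pi_1(Y)\to0 .$$

Let $a:[0,1]\to Y$ be a based loop. Over the triangle $0\le t\le s\le1$, the bundle $L'(a(s),a(t))$ is trivialised on the sides $t=0$ and $s=1$. This trivialisation extends over the triangle, uniquely up to homotopy. Its restriction to the side $s=t$ is a lift $\hat a\in\pi_1(K'^\times)$, which depends only on the class of $a$.

The triangle of a concatenation $ab$ consists of the triangle of $a$, the triangle of $b$, and a square. The bundle is trivialised on the boundary of the square, with relative degree $\pm\omega(a,b)$. Therefore
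$$\widehat{ab}=\hat a\,\hat b\,\zeta^{\pm\omega(a,b)}.$$
So the formula $\chi(\hat a\zeta^j)=q(a)+j$ defines a homomorphism exactly when $q$ is a quadratic refinement of $\omega$. This is the required bijection, and it is equivariant for $\operatorname{Hom}(K^1(X),\mathbb Z_2)$.

### Step 2: (a) ↔ (b)

A character of $K^1(X)$ acts on every $\mathcal S(E)$ through the map $\pi_0\operatorname{Aut}(E)\to K^1(X)$, and the maps $r_{E'}$ are equivariant. Since $\ell$ is multiplicative, $r_{E'}r_{E''}=r_{E'\oplus E''}$. Since $\ell(W)\cong\ell(\bar W)$, the order of the summands does not matter.

For $m\ge N$, Step 1 shows that $\mathcal S(\mathbb C^{m+1})\to\mathcal S(\mathbb C^m)$ is an equivariant map of nonempty torsors, hence a bijection. So any $\sigma_N\in\mathcal S(\mathbb C^N)$ extends uniquely to a sequence $(\sigma_m)_{m\ge N}$ compatible with these maps.

Given $E$, choose $E'$ with $E\oplus E'\cong\mathbb C^m$ and $m\ge N$. A compatible system extending $\sigma_N$ must satisfy
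$$\sigma_E=r_{E'}\sigma_m,$$
and we take this as the definition. The choice of trivialisation does not matter, because spin structures are gauge invariant. Replacing $E'$ by $E'\oplus\mathbb C$ changes nothing, and any two choices of $E'$ are stably isomorphic. So $\sigma_E$ is well defined. Compatibility follows from $r_{E'}r_{E''}=r_{E'\oplus E''}$.

### Step 3: (b) ↔ (c) ↔ (d)

A connection on $V\to X\times S^1$ gives a loop in $\mathcal B_{V_0}$. Given a compatible system, pull $\sigma_{V_0}$ back to this loop and apply $\gamma_{\operatorname{Ad}V}^{-1}$. By Theorem A, the resulting sections $\Omega_V$ satisfy (i) and (ii). Together with restriction, this gives maps
$$\text{(b)}\to\text{(c)}\to\text{(d)}.$$
In particular, (c) and (d) are nonempty.

Identify $K^1(X)$ with $K^0(X\times S^1)/K^0(X)$, sending an automorphism to its mapping torus. A character acts on (c) and (d) by multiplying $\Omega_V$ by its value on $[V]$. Both maps are then equivariant. Both actions are free, since every class is represented by a bundle $V$ with $V_0$ trivial.

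The actions are also transitive. Each $\mathcal B_V$ is connected, so two systems differ by a sign $\rho(V)$. This sign is multiplicative by (ii), and it is trivial on pullbacks from $X$ by (i). In case (c), this says that $\rho$ is a character of $K^0(X\times S^1)/K^0(X)$. In case (d), it says that $\rho$ is a character of the group of stable classes of bundles with $V_0$ trivial, which is again $K^1(X)$.

Equivariant maps of torsors are bijections. This proves Theorem B. ∎

None of these bijections depends on a choice. They commute with isomorphisms of $(X,F,D)$ and are continuous under deformations of these data.

## 5. Dimension six

### Proof of Theorem C

Take $N=4$. By Theorem B, compatible systems correspond naturally to quadratic refinements of $\omega$. If $V_a$ denotes the mapping torus of $a$, the families index theorem [AS] gives
$$\omega(a,b)=\pm\int_{X\times S^1\times S^1}\hat A(X)\operatorname{ch}(\bar V_a)\operatorname{ch}(V_b).$$
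Split $a=a'+a''$ according to $K^1(X)=[X,\mathrm U(1)]\oplus[X,\mathrm{SU}]$. For $i=1,3$, let $a_i\in H^i(X;\mathbb Z)$ be the pullback of the generator of $H^i(\mathrm U;\mathbb Z)$. These classes are additive in $a$. With $t$ the generator of $H^1(S^1)$,
$$\operatorname{ch}V_{a'}=N\pm ta_1,\qquad \operatorname{ch}V_{a''}=N\pm ta_3+(\text{a term of degree }6).$$
Hence
$$\omega(a'',b'')=\pm\int_Xa_3b_3,\qquad \omega(a',b')=\pm\int_X\frac{p_1}{24}\,a_1b_1=\pm\hat A(\Sigma),$$
where $\Sigma$ is a regular fibre of $(a',b'):X\to T^2$. This is a closed spin 4-manifold, so $\hat A(\Sigma)$ is even by Rokhlin's theorem.

**Part 1.** By these formulas,
$$q(a)=\mu(a_3)+\omega(a',a'')$$
is a quadratic refinement of $\omega$. It is natural in $(X,\mu)$. Some $\mu$ exists, because the intersection form is alternating.

**Part 2.** Let $\Lambda=(H^3(X;\mathbb Z)/\text{torsion})\otimes\mathbb Z_2$. It is a symplectic space of dimension $0$ or $2$. The function equal to $1$ on all nonzero elements of $\Lambda$ is a quadratic refinement, and it is invariant under every automorphism.

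**Part 3.** Here $H^1(X;\mathbb Z)=H^5(X;\mathbb Z)=0$ and $H^6(X;\mathbb Z)$ is torsion free. So the Atiyah–Hirzebruch spectral sequence shows that $a\mapsto a_3$ is an isomorphism $K^1(X)\to H^3(X;\mathbb Z)$. It identifies $\omega$ with the intersection form up to sign.

A natural choice would thus give a quadratic refinement $\mu$ on $H^3(X)\cong H_3(X)$. By continuity, $\mu$ does not depend on the metric. The spin structure of $X$ is unique, so $\mu$ is invariant under all orientation preserving diffeomorphisms.

Let $v$ be the class of an embedded 3-sphere. Its normal bundle is trivial, since $\pi_2\mathrm{SO}(3)=0$. Choose a smooth map $\rho:D^3\to S^3=\mathrm{SU}(2)$ that equals $1$ near the boundary and has degree one. The map
$$(x,y)\mapsto(\rho(y)x,\,y)$$
of a tubular neighbourhood $S^3\times D^3$ extends by the identity to a diffeomorphism of $X$. It adds $\pm v$ to each normal disc, so it acts on $H_3$ by $w\mapsto w\pm(w\cdot v)v$. If $w\cdot v=1$ for some $w$, invariance gives $\mu(w)=\mu(w)+\mu(v)+1$. Thus $\mu(v)=1$.

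By Wall [Wa, Theorem 1], a closed simply connected 6-manifold has $b_3/2$ connected summands $S^3\times S^3$. Let $v_1,v_2$ be the classes of $S^3\times\{\mathrm{pt}\}$ in two of them. Each of $v_1$, $v_2$ and $v_1+v_2$ is represented by an embedded sphere and has intersection number $1$ with some class. So $\mu$ equals $1$ on all three. But $v_1\cdot v_2=0$, so $\mu(v_1+v_2)=\mu(v_1)+\mu(v_2)=0$. This is a contradiction. ∎

### The error in [JU]

The canonical choice in [JU] comes from their Proposition 5.11. Its proof posits a flag structure $\Phi$ on $X\times S^1$ with $\Phi(\Sigma\times\{1\},\partial_\theta)=1$ for every closed oriented 3-submanifold $\Sigma\subset X$. Such a $\Phi$ need not exist.

By [JU, Definition 5.8], $\Phi$ is multiplicative on disjoint unions. Its values on disjoint homologous submanifolds differ by the parity of the intersection number of their push-offs with a 4-chain between them.

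In $X=S^3\times S^3$, let $\Sigma_1,\Sigma_2$ be the factors and $\Sigma_3$ the diagonal. Put $Z_j=\Sigma_j\times\{e^{i\theta_j}\}$ with $0<\theta_1<\theta_2<\theta_3<2\pi$, all flagged by $\partial_\theta$. Since $\Sigma_j\cdot\Sigma_j=0$, the prescription gives $\Phi(Z_j)=1$, and so $\Phi(Z_1\sqcup Z_2)=1$.

A chain from $Z_1\sqcup Z_2$ to $Z_3$ is $\Sigma_1\times[\theta_1,\theta_3]+\Sigma_2\times[\theta_2,\theta_3]$ together with a chain at level $\theta_3$. The push-offs of $Z_1,Z_2,Z_3$ meet it with intersection numbers $0,\pm1,0$. Hence $\Phi(Z_3)=-1$, a contradiction.

The existence of orientation data on Calabi–Yau 3-folds is deduced in [JU2] from a compatible system. Theorem B supplies one, so that existence result is unaffected.

### Dropping continuity in the metric does not help

There is a single Riemannian spin 6-manifold with no isometry-invariant compatible system. Let $C$ be the genus two curve $y^2=x^5-x$. Let $X$ be the moduli space of stable rank two bundles on $C$ with a fixed determinant of odd degree. It is an intersection of two quadrics in $\mathbb{CP}^5$ [Ne], so it is simply connected and spin. The $(1,3)$ Künneth component of $c_2$ of a universal bundle gives an isomorphism $H_1(C;\mathbb Z)\cong H^3(X;\mathbb Z)$ [MN], which preserves the intersection forms up to sign [Th].

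Consider the maps $E\mapsto f^*E\otimes R$, where $f\in\operatorname{Aut}C$ and $R$ is a line bundle that restores the determinant. They form a finite group acting on $X$, compatibly with this isomorphism. Choose an invariant metric.

An invariant compatible system would give an $\operatorname{Aut}C$-invariant quadratic refinement on $H_1(C)$, that is, an invariant theta characteristic. In genus two, a theta characteristic corresponds to one of the six branch points or to a partition of them into two triples. Here the branch points are the vertices of an octahedron, and $\operatorname{Aut}C$ acts on them through the rotation group $S_4$. The subgroup $A_4$ is transitive on the vertices, so no point and no such partition is fixed.
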